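\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\D}{\mathscr D}
\newcommand{\LL}{\mathscr L}
\newcommand{\II}{\mathrm{II}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Closed geodesics on ovaloids\\ with signature changing metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The metric induced on an ovaloid in the pseudo-Euclidean space $\R^{p,q}$ changes signature along a hypersurface. We prove that every ovaloid carries exactly one closed spacelike geodesic if $p=2$, and infinitely many if $p\ge3$. No symmetry or genericity is assumed. The proof starts by identifying the singular geodesic flow with the geodesic flow of a positive Finsler metric on a hyperboloid.
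\end{abstract}

\section{Introduction}

Let $\R^{p,q}$, with $p,q\ge1$ and $p+q\ge3$, be the space $\R^{p+q}$ with the form
$$
\la u,u\ra=u_1^2+\dots+u_p^2-u_{p+1}^2-\dots-u_{p+q}^2 .
$$
A vector is {\it spacelike}, {\it timelike} or {\it isotropic} when its square is positive, negative or zero. (The first two names are interchanged in \cite{RT}.) An {\it ovaloid} is a smooth closed convex hypersurface $S\subset\R^{p,q}$ with definite second fundamental form. Its induced metric degenerates along a smooth hypersurface $\D\subset S$, the {\it discriminant}. The discriminant separates a domain $S_+$ of signature $(p-1,q)$ from a domain $S_-$ of signature $(p,q-1)$. In $\R^{2,1}$ these are a Lorentzian belt and a pair of Riemannian caps.

Geodesics near the discriminant of a signature changing metric have been studied in \cite{KK,GR} and by Remizov and Tari \cite{RT}; see the survey \cite{PR}. Global results are scarcer. They cover metrics with continuous symmetries \cite{Rem} and ellipsoids, where the flow is integrable \cite{GKT,KT}. One global question, raised in \cite{RT}, is whether a geodesic that leaves $\D$ comes back to it. Another is the classical question about convex surfaces: are there closed geodesics, and how many?

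We answer the second question for all ovaloids in all signatures. The answer is in Table~\ref{Tab}, where geodesics with the same image are counted once. Closed timelike geodesics are counted by the same table with $q$ in place of $p$, and closed isotropic geodesics do not exist. For instance, every ovaloid in $\R^{2,1}$ has exactly one closed geodesic, and every ovaloid in Minkowski space-time $\R^{3,1}$ has infinitely many. Theorems~\ref{T0} and \ref{T1} also answer the first question for ovaloids in $\R^{2,1}$.

\begin{table}[ht]
\centering
\caption{Closed spacelike geodesics on an ovaloid in $\R^{p,q}$.}\label{Tab}
\begin{tabular}{|c|c|c|}
\hline
case & number & reference\\ \hline
$p=1$ & none & Theorem~\ref{T0}\\ \hline
$p=2$ & exactly one & Theorem~\ref{T1}\\ \hline
$p\ge3$ & infinitely many & Theorem~\ref{T2}\\ \hline
\end{tabular}
\end{table}

For an indefinite metric the action functional has infinite Morse index. Existence theorems for closed geodesics have therefore relied on extra structure, such as dimension two \cite{Ga,Su}, a Killing field \cite{BMP} or a Lorentzian splitting \cite{AS}. Compact examples without closed geodesics exist \cite{AC}. For Riemannian spheres, infinitude is due to Bangert and Franks \cite{Ba,Fr} in dimension two. In higher dimensions it was obtained in the recent preprint \cite{OA}; see also Chen, Deng and Zhang \cite{CDZ}.

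Our proof borrows two ideas. The first is the duality for convex hypersurfaces in normed spaces of \'Alvarez Paiva \cite{AP}; see also \cite{GT}. We observe that in indefinite signature it still produces a positive metric. The second is the strategy of \cite{OA,CDZ}: bound the lifetime of homology classes in the loop space, then compare each length level with its double. In particular, the proof of Proposition~\ref{Life} adapts the two-parameter cut of \cite{CDZ}. Related uses of Smith theory are in \cite{Sh,CGG}.

The theorems of \cite{OA,CDZ} do not apply here, and we use none of them. Our dual metric is irreversible and lives on a non-compact manifold. Its time reversal acts freely on loops, so the equivariant evaluation class on which \cite{CDZ} depends does not exist. We replace that class by a different count and by a cut along isotropic cones (Lemma~\ref{Cone}).

Section~\ref{S2} describes the duality and Section~\ref{S3} proves the main theorems. Appendix~A contains the Morse theory and the length estimates. Appendix~B contains the equivariant cohomology that we need.

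\section{Geodesics and their hodographs}\label{S2}

Place the origin inside $S$ and put $h(\xi)=\max_{u\in S}\la u,\xi\ra$. We write $|\cdot|$ for the Euclidean norm. For $u\in S$, let $\nu=\nu(u)$ be the vector with $T_uS=\nu^\perp$ and $\la u,\nu\ra=1$. Then $\nu$ is a diffeomorphism of $S$ onto $\{h=1\}$, the differential of $h$ at $\nu(u)$ is $\la u,\cdot\ra$, and the form $\II(v,v)=\la d\nu(v),v\ra$ is positive definite.

Put $\Delta=\la\nu,\nu\ra$, so that $\D=\{\Delta=0\}$ and $S_\pm=\{\pm\Delta>0\}$. On $\D$ the vector $\nu$ is tangent to $S$ and spans the kernel of the metric. We call this kernel the {\it isotropic direction}. Since $d\Delta(\nu)=2\,\II(\nu,\nu)>0$ there, $\D$ is smooth and transverse to it.

A {\it geodesic} is a regular curve $u(t)$ on $S$ with acceleration orthogonal to $S$. Differentiating $\la\dot u,\nu\ra=0$ gives $\ddot u=-\lambda\nu$ with $\lambda\Delta=\II(\dot u,\dot u)>0$. So a geodesic can end on $\D$ but cannot pass through it. In particular, the closed geodesics in this paper have no cusps.

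Put $v=\dot u$ and $\mu=\Delta/\II(v,v)$, and define a new time by $dt=\mu\,d\tau$. With primes for $\tau$-derivatives, the geodesic equation becomes
\begin{equation}\label{sys}
u'=\mu v,\qquad v'=-\nu(u).
\end{equation}
This system is smooth on $TS\setminus0$, including the part over $\D$. It preserves $\la v,v\ra$ and the sign of $\Delta$. The function $\psi=\la u,v\ra$ satisfies
\begin{equation}\label{psi}
\psi'=\mu\la v,v\ra-1 .
\end{equation}

Consider the hyperboloid $\Sigma=\{\la v,v\ra=1\}$. The norm $F(\xi)=h(-\xi)$ restricts to a complete, positive and strongly convex Finsler metric on $\Sigma$.

\begin{prop}\label{Dual}
The map $(u,v)\mapsto(v,-\nu(u))$ conjugates the flow \eqref{sys} on the level $\la v,v\ra=1$ to the geodesic flow of $(\Sigma,F)$. It induces a length preserving bijection between the oriented closed spacelike geodesics of $S$ and the closed geodesics of $(\Sigma,F)$. Change of orientation on $S$ corresponds to
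$$
(\iota v)(\tau)=-v(-\tau).
$$
\end{prop}

\begin{proof}
The relation $\la v,\nu\ra=0$ means both $v\in T_uS$ and $\nu\in T_v\Sigma$. Hence the map is a diffeomorphism onto the unit tangent bundle of $\Sigma$. Along a solution of \eqref{sys} we have $F(v')=1$, and the momentum $\partial_\xi F(v')$ equals $-\la u,\cdot\ra$. Its derivative $-\mu\la v,\cdot\ra$ annihilates $T_v\Sigma$, which is the Euler--Lagrange equation.

On a periodic orbit, \eqref{psi} gives $\oint\mu\,d\tau=\oint d\tau$. As $\mu$ has constant sign, it is positive. So $u$ is a closed geodesic in $S_+$ of the same length as $v$. The converse and the last statement follow from the definitions.
\end{proof}

\begin{theorem}\label{T0}
Every geodesic on an ovaloid, followed forward, does one of the following.
\begin{itemize}
\item[\rm(a)] It reaches a point of $\D$ in finite time, tangent to the isotropic direction.
\item[\rm(b)] The pair $(u,\dot u)$ stays in a compact subset of $T(S\setminus\D)$, and $\Delta\la\dot u,\dot u\ra>0$.
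\end{itemize}
In particular, closed geodesics are either spacelike and in $S_+$, or timelike and in $S_-$.
\end{theorem}

\begin{proof}
Changing the sign of the form if necessary, we may assume that the geodesic lies in $S_+$. Note that $|v'|$ and $|\psi|/|v|$ are bounded, and that $\mu$ is comparable to $\Delta/|v|^2$.

Suppose first that $\la v,v\ra\le0$. The vector $v$ is not parallel to $\nu$, so we can move the origin inside $S$ to make $\psi(0)<0$. By \eqref{psi}, $\psi\le\psi(0)-\tau$. Hence the solution exists for all $\tau\ge0$, and $-\psi$ and $|v|$ both grow linearly.

Suppose next that $\la v,v\ra>0$. Then $\psi'\le-\frac12$ outside some ball $|v|\le R_0$. An excursion from this ball which returns to it therefore has bounded duration. So either $v$ is bounded, or again $-\psi$ and $|v|$ grow linearly. If $v$ is bounded, \eqref{psi} bounds the mean of $\Delta$ from below on all intervals of some fixed length. Since $|\Delta'|\le C\Delta$, we get (b).

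In the case of linear growth, $\la u,u\ra'=2\mu\psi\le-c\,|u'|$ for large $\tau$, with $c>0$. Hence $u$ has finite Euclidean length and converges to a point $u_\infty$. This length is comparable to $\int^\infty\Delta\,d\tau/\tau$, so $u_\infty\in\D$. Finally, $\int^\infty\mu\,d\tau<\infty$ and $v/\tau\to-\nu(u_\infty)$. This is (a).
\end{proof}

If $p=1$, then $S_+$ has no spacelike tangent vectors. This gives the first line of Table~\ref{Tab}.

\section{The main results}\label{S3}

From now on $n=p-1\ge1$. The hyperboloid $\Sigma$ is diffeomorphic to $S^n\times\R^q$. Let $\pi\colon\Sigma\to S^n$ be the projection given by the direction of the first $p$ coordinates.

By Lemma~\ref{Mod} (Appendix~A), we can change $F$ far from all its closed geodesics, creating no new ones, so that it becomes Euclidean at infinity. Unless stated otherwise we use this modified metric. On $\Lambda=H^1(\R/\mathbb Z,\Sigma)$ we have the length $\ell$ and the energy $E=\int F(v')^2$. We put $\Lambda^a=\{E<a^2\}$, and call $a>0$ {\it regular} if it is not the length of a closed geodesic (prime or iterated).

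\subsection{The case $p=2$}

\begin{theorem}\label{T1}
Every ovaloid in $\R^{2,q}$ has exactly one closed spacelike geodesic. It is hyperbolic and projects bijectively onto a convex curve in $\R^2$. Every geodesic in $S_+$ either ends on $\D$ or is asymptotic to it.
\end{theorem}

\begin{proof}
Let $v$ be a closed geodesic of $\Sigma$. By Proposition~\ref{Dual}, $\mu>0$, and $v,\nu$ span a positive definite plane. Up to reparametrization, every variation field $X$ is orthogonal to this plane. Since $p=2$, we have $\la X,X\ra<0$ wherever $X\ne0$. Using the variation $v+\epsilon X-\frac12\epsilon^2\la X,X\ra v+\dots$, we find the second variation of length
$$
\oint\bigl(d^2h_\nu(X',X')-\mu\la X,X\ra\bigr)\,d\tau>0 .
$$
So every critical circle of $E$ is a non-degenerate local minimum. As $a$ grows, each critical circle adds a component to $\Lambda^a$, and components never merge. Hence every non-trivial class in $\pi_1(\Sigma)=\mathbb Z$ contains exactly one closed geodesic, and the trivial class contains none. All of them are iterates of the geodesic $v$ in the class $1$ or of $\iota v$. This proves existence and uniqueness.

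The plane spanned by $\dot u$ and $\ddot u$ is positive definite, so it projects isomorphically to $\R^2$. The projection of $u$ is thus locally convex. Its turning number is $\pm1$, so it is a simple convex curve.

Along any unit spacelike geodesic in $S_+$ the normal bundle is negative definite. For a normal Jacobi field $X$, the Gauss equation gives
$$
-\frac{d}{dt}\la X,\nabla_tX\ra=-\la\nabla_tX,\nabla_tX\ra+
\frac{\II(v,v)\II(X,X)-\II(v,X)^2}{\Delta}.
$$
The right-hand side is positive definite in $(X,\nabla_tX)$. By the cone criterion, every compact invariant set of the flow is hyperbolic. In case (b) of Theorem~\ref{T0}, the forward limit set is compact, connected and chain recurrent. By the shadowing lemma it lies in the closure of the periodic orbits; see \cite{FH} for both tools. So it is one of the two lifts of the closed geodesic.
\end{proof}

\subsection{The case $p\ge3$}

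\begin{theorem}\label{T2}
Every ovaloid in $\R^{p,q}$ with $p\ge3$ has infinitely many closed spacelike geodesics with pairwise distinct images.
\end{theorem}

We argue by contradiction. For the rest of this section $n\ge2$, and we assume:
\begin{equation}\label{Fin}
\text{$\Sigma$ has only finitely many prime closed geodesics.}
\end{equation}

All homology and cohomology has coefficients in $\F$. Rotations of the parameter and $\iota$ generate an action of $G=O(2)$ on $\Lambda$, which preserves $E$. Its reflections act freely, because $0\notin\Sigma$. Let $\sigma$ be the rotation by half a period, and put $R=\la\iota\ra$ and $K=\la\iota,\sigma\ra$. Then $H^*(BK)=\F[w,s]$, with $w,s$ dual to $\iota,\sigma$. Doubling of loops identifies $\Lambda^{a/2}$ with the fixed set of $\sigma$ in $\Lambda^a$.

The based loop space $\Omega$ has Pontryagin ring $\F[x]$, with $\deg x=n-1$. Let $\gamma_k\in H^*(\Omega)$ be dual to $x^k$. Let $\omega\in H^n(\Lambda)$ be the pull-back of the generator of $H^n(S^n)$ under $v\mapsto\pi v(0)$.

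Proposition~\ref{Top} (Appendix~B) gives a basis of $H=H_R^*(\Lambda)$ consisting of
$$
w^j\ \ (0\le j\le n),\qquad w^jy_m,\ \ w^jz_m\ \ (m\ge1,\ 0\le j<n).
$$
Here $\deg y_m=i_m:=(2m-1)(n-1)$ and $\deg z_m=i_m+n$. Put $y_0=1$ and $\bar z_m=w^{n-1}z_m$. Let $Y\subset H$ be the span of all the $w^jy_m$, $m\ge0$.

The {\it level} $c(\xi)$ of a non-zero class $\xi$, equivariant or not, is the infimum of those $a$ for which $\xi$ restricts non-trivially to $\Lambda^a$.

\begin{lemma}\label{Cone}
We have $c(\bar z_m)>c(y_m)$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Let $y\in H^*(\Lambda)$ be the image of $y_m$. It restricts to $\gamma_{2m-1}$ on $\Omega$ and vanishes on the constant loops, so $c(y)>0$. We shall construct $g\in H^*(\Lambda)$ that restricts to $\gamma_{2m}$ and has $c(g)\ge c(y)$.

This suffices. The class $\bar z_m$ is the transfer of $\omega g$, so $c(\bar z_m)\ge c(\omega g)$. By \eqref{Fin}, the critical set at the level $c(g)$ is a finite union of circles. The class $\omega$ has degree $n\ge2$, so it vanishes near this set. The Lyusternik--Schnirelmann argument then gives $c(\omega g)>c(g)$. Finally, $c(y)\ge c(y_m)$.

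By Lemma~\ref{Mod}(iii) and (M2) of Appendix~A, we may compute the levels of $g$ and $y$ using the length in the original metric $F(\xi)=h(-\xi)$.

For $v\in\Sigma$, let $P_v=v^\perp\cap(\R^p\times0)$, and let $N_v$ be its orthogonal complement in $T_v\Sigma$. The bundle $P$ is positive definite and isomorphic to $\pi^*TS^n$. The bundle $N$ is negative definite. For a unit vector $e\in P_v$ and $0\le\delta<1$, put
$$
C_\delta(v,e)=\Bigl\{\sqrt{1-\delta^2}\,v+\sqrt{\delta^2-\la\eta,\eta\ra}\;e+\eta\ :\ \eta\in N_v\Bigr\}\subset\Sigma .
$$
For $\delta>0$ this is a closed submanifold of codimension $n$ which misses $v$. It meets the sphere $\Sigma\cap(\R v\oplus P_v)$, a generator of $H_n(\Sigma)$, once and transversally.

The set $C_0(v,e)$ is a cone of straight isotropic rays issuing from $v$. Join a point $v_1\in C_\delta(v,e)$ to $v$ by decreasing $\delta$ to zero with $\eta$ fixed, and then following the ray. This path has length $h(v_1-v)+O(\delta)$, uniformly for $v$ in a compact set. By the triangle inequality, every path from $v_1$ to $v$ has length at least $h(v_1-v)$. So the joining path is minimizing up to $O(\delta)$.

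We define $D\colon H_j(\Lambda)\to H_{j-n+1}(\Lambda)$ in three steps.
\begin{enumerate}
\item Lift the cycle to the space of pairs $(v,e)$ with $e\in P_{v(0)}$ a unit vector. To do so, take its full preimage and cap with a fixed class of degree $n-1$ on the sphere bundle of $P$ which is non-zero on the fibres. Such a class exists because $w_n(TS^n)=0$.
\item Multiply by the interval $\tau\in[0,1]$ and intersect with the condition $v(\tau)\in C_\delta(v(0),e)$. This means capping with the Thom class of a thin tube. The condition fails at $\tau=0,1$, so the result is a cycle.
\item Replace the arc $v|_{[\tau,1]}$ by the joining path.
\end{enumerate}
By homotopy invariance, $D$ depends neither on $\delta>0$ nor on the tube. Given a cycle in $\{\ell<a\}$, we can take both so small that its image also lies in $\{\ell<a\}$. Hence $g=y\circ D$ satisfies $c(g)\ge c(y)$.

For a cycle of based loops, the first step amounts to fixing $e$. The computation that gives \eqref{cop} then yields $Dx^{2m}=x^{2m-1}$. So $g$ restricts to $\gamma_{2m}$.
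\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For regular $a$, put $N(a)=H^*_R(\Lambda^a)$ and $M(a)=H^*_K(\Lambda^a)$. Let $Y(a)$ be the image of $Y$ in $N(a)$. Define
$$
A(a)=\{m\ge1:\ y_m\ne0\text{ in }N(a)\},\qquad
B(a)=\{m\ge1:\ \bar z_m\notin Y(a)\}.
$$
By Lemma~\ref{Cone}, $B(a)\subset A(a)$. We shall study the integers
$$
\Phi(a)=\dim N(a)-2\dim Y(a),\qquad d(a)=\#\bigl(A(a)\setminus B(a)\bigr).
$$
Both are locally constant on the set of regular values. Note that $a/2$ is regular whenever $a$ is.

\medskip\noindent{\it Step 1: $\Phi$ and $d$ are bounded.}
We use the numbers $\lambda_j$ of Proposition~\ref{Life}. By part (i) of that proposition and by \eqref{rank}, the cokernel of $H\to N(a)$ has bounded dimension.

The $2n$ basis classes with index $m$ have degrees between $i_m$ and $i_m+2n-1$. By part (ii), there is a constant $C'$ such that $H\to N(a)$ is injective in all these degrees if $\lambda_{i_m}<a-C'$, and zero in all of them if $\lambda_{i_m}>a+C'$. The number of remaining indices $m$ is bounded independently of $a$. Indeed, the corresponding $y_m$ are independent classes which appear within a bounded range of levels, so \eqref{rank} applies.

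An index of the first kind contributes $2n$ to the dimension of the image of $H$ and $n$ to $\dim Y(a)$, and it lies in $B(a)$. An index of the second kind contributes nothing and is not in $A(a)$. This proves the claim. It also shows that
\begin{equation}\label{gaps}
c(y_m)\to\infty,\qquad |c(y_{m+1})-c(y_m)|\ \text{ is bounded.}
\end{equation}

\noindent{\it Step 2: $\Phi(a)\ge\Phi(a/2)$.}
Write $M=M(a)$. The Gysin sequence gives
$$
0\to M/sM\to N(a)\to\ker(s\colon M\to M)\to0 .
$$
The space $N(a)$ is finite-dimensional, so $M$ is finitely generated over $\F[s]$. If $M$ has $T$ cyclic torsion summands, then $\dim N(a)=\rk M+2T$. By (M3) of Appendix~A and the localization theorem \cite{APu}, restriction to the fixed set of $\sigma$ gives an isomorphism
\begin{equation}\label{loc}
M[s^{-1}]\cong N(a/2)[s,s^{-1}].
\end{equation}
Hence $\dim N(a)=\dim N(a/2)+2T$.

The classes $y_m$ are $K$-equivariant. Let $J\subset M$ be the $\F[w,s]$-submodule that they generate. Its image in $M/sM$ is $Y(a)$. By Proposition~\ref{Top}(ii), its image under \eqref{loc} lies in $Y(a/2)[s,s^{-1}]$. As an $\F[s]$-module, $J$ is generated by its torsion and $\rk J$ further elements. The torsion of $M$ has image of dimension $T$ in $M/sM$. Therefore
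\begin{equation}\label{ineq}
\dim Y(a)\le\rk J+T\le\dim Y(a/2)+T ,
\end{equation}
which is the claim.

\medskip\noindent{\it Step 3: if $a$ is large and $\Phi(a)=\Phi(a/2)$, then}
\begin{equation}\label{grow}
d(a)\ge d(a/2)+\#\{m\in A(a)\setminus B(a):\ m\text{ odd}\}.
\end{equation}
Now both inequalities in \eqref{ineq} are equalities. By the first equality and Nakayama's lemma, $J$ contains the torsion of $M$. So $\dim J/sJ=\rk J+T=\dim Y(a)$, and $J/sJ\cong Y(a)$ injects into $M/sM$. By the second equality, \eqref{loc} maps $J[s^{-1}]$ onto $Y(a/2)[s,s^{-1}]$.

We first count the even elements of $A(a)$. Since $J/sJ\cong Y(a)$, the module $J$ is generated over $\F[w,s]$ by $y_0$ and the $y_m$ with $m\in A(a)$. Their restrictions to the fixed set therefore span
$$
\bigl(Y(a/2)/wY(a/2)\bigr)[s,s^{-1}].
$$
This module has rank $1+\#A(a/2)$. Indeed, $wY$ vanishes in the degrees $i_m$ with $m\ge2$, and $H\to N(a/2)$ is injective in degree $i_1$ when $a$ is large. By Proposition~\ref{Top}(ii), the $y_m$ with $m$ odd map to zero in this module. Hence
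\begin{equation}\label{Aev}
\#\{m\in A(a):\ m\text{ even}\}\ge\#A(a/2).
\end{equation}

We next count the even elements of $B(a)$. We have $J\cap sM=sJ$ and $\ker s\subset J$, so $M/J$ is free over $\F[s]$. Its reduction modulo $s$ embeds in $N(a)/Y(a)$. Its localization is $\bigl(N(a/2)/Y(a/2)\bigr)[s,s^{-1}]$.

For even $m$, Proposition~\ref{Top}(iii) gives a lift $\hat z_m\in H^*_K(\Lambda)$ of $z_m$. Consider the elements $w^{n-1}\hat z_m$ of $M/J$, for even $m\in B(a)$. Modulo $s$ they are non-zero and have distinct degrees, so they are independent over $\F[s]$. Their restrictions to the fixed set come from $(w^{n-1}H)[s]$. Modulo $Y$, the space $w^{n-1}H$ is spanned by the classes $\bar z_k$. So its image in $N(a/2)/Y(a/2)$ has dimension $\#B(a/2)$. Hence
\begin{equation}\label{Bev}
\#\{m\in B(a):\ m\text{ even}\}\le\#B(a/2).
\end{equation}
Subtracting \eqref{Bev} from \eqref{Aev} gives \eqref{grow}.

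\medskip\noindent{\it Step 4: the contradiction.}
Consider the regular values $a$ for which Step~3 counts $2a$ as large. By Step~1, we can select those where $\Phi$ is maximal, and among them a value $a_0$ where $d$ is maximal. Let $I$ be a small open interval of regular values around $a_0$.

Let $a\in2^kI$ be regular, with $k\ge1$. By Step~2, $\Phi$ is maximal at all of $a/2^k,\dots,a/2,a$. By \eqref{grow}, so is $d$, and $A(a)\setminus B(a)$ has no odd element.

On the other hand, by \eqref{gaps}, the interval $2^kI$ contains $c(y_m)$ for some odd $m$ once $k$ is large. By Lemma~\ref{Cone}, this $m$ lies in $A(a)\setminus B(a)$ for regular $a$ slightly greater than $c(y_m)$. So \eqref{Fin} is false, and the theorem follows from Proposition~\ref{Dual}.
\end{proof}

\begin{remark}
Convexity is what makes the dual metric single-valued and positive. We make no claim about non-convex hypersurfaces, on which the singularities $D_s,D_n,D_f$ of \cite{RT} can occur.
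\end{remark}

\section{Appendix A. Morse theory on the hyperboloid}

\subsection{Modification at infinity}

\begin{lemma}\label{Mod}
There is a family of Finsler metrics $F_\alpha$ on $\Sigma$, $0\le\alpha\le1$, with $\iota$-invariant energies, such that $F_0=F$, the metric $F_1$ is Euclidean outside a compact set, and the following hold.
\begin{itemize}
\item[\rm(i)] All the $F_\alpha$ have the same closed geodesics, and equal $F$ near them.
\item[\rm(ii)] Their energies satisfy the Palais--Smale condition at positive levels.
\item[\rm(iii)] Under \eqref{Fin}, the level of a cohomology class does not depend on $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi_0$ be a smooth function that increases from $0$ to $1$ on $[0,1]$ and is constant on either side. Put
$$
\chi(v)=\chi_0\bigl(\kappa\log(|v|/R_1)\bigr),\qquad
F_\alpha(v,\xi)=(1-\alpha\chi)F(\xi)+\alpha\chi|\xi| .
$$
These norms range over a compact family, and their $v$-derivatives are $O(\kappa/|v|)$.

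(i) Along a unit speed geodesic, the momentum $P=\partial_\xi F_\alpha$ satisfies $P'=\partial_vF_\alpha+\lambda\la v,\cdot\ra$ for some multiplier $\lambda$. The fibre Hessian of $F_\alpha^2$ is uniformly positive, so we can solve for $v''$. Substituting in $\la v,v''\ra=-\la v',v'\ra$ gives $\lambda=O(|v|^{-2})$. Hence
$$
\bigl(P(v)\bigr)'=1+O(\kappa)+O(|v|^{-2}).
$$
Choose $\kappa$ and $R_0$, independently of $\alpha$ and $R_1$, so that this is at least $\frac12$ for $|v|\ge R_0$. Then a closed geodesic meets the ball $|v|\le R_0$. Since $|P(v)|\le C|v|$, its excursions from the ball have length at most $4CR_0$. So all closed geodesics lie in a fixed larger ball, and we take $R_1$ greater than its radius.

(ii) For a sequence of loops in a compact set this is the usual statement \cite{Me}. Suppose that a loop $v$ of bounded energy has $\min|v|=r$ large. Let $X$ be the Euclidean projection of $v-v(0)$ to $T_v\Sigma$. Since
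$$
2\la v-v(0),v\ra=\la v-v(0),v-v(0)\ra,
$$
we have $X=v-v(0)+O(1/r)$ in $H^1$. So $X$ is bounded and $dE(X)=2E+O(1/r)$. A Palais--Smale sequence at a positive level therefore cannot escape to infinity.

(iii) The level is continuous in $\alpha$. By (i) and (ii), it takes values in a fixed discrete set.
\end{proof}

Write $v=(\theta\cosh r,\zeta\sinh r)$, with $\theta\in S^n$ and $\zeta\in S^{q-1}$. The Euclidean metric of $\Sigma$ is
$$
\cosh2r\,dr^2+\cosh^2r\,d\theta^2+\sinh^2r\,d\zeta^2 .
$$
Take a bounded function $f$ with $0\le f'\le1$, such that $f(r)=r$ on a ball outside which $F_1$ is Euclidean. The linear homotopy from $r$ to $f(r)$ does not increase $F_1$. So, up to equivariant homotopy equivalence of sublevel sets, we may restrict to loops in a relatively compact domain $W=\{r<r_1\}$.

We use the following standard facts about the Finsler energy; see \cite{Me,Ra}.
\begin{itemize}
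\item[(M1)] The deformation lemmas hold $G$-equivariantly, and $\Lambda^a\simeq\Sigma$ for small $a$.
\item[(M2)] The inclusion $\Lambda^a\subset\{\ell<a\}$ is a weak homotopy equivalence. This follows by reparametrization \cite{An}, for each $F_\alpha$.
\item[(M3)] $\Lambda^a$ is $K$-homotopy equivalent to a finite-dimensional manifold of broken geodesics.
\item[(M4)] If all iterates of a closed geodesic are isolated critical circles, the total dimensions of their local homology groups are uniformly bounded. This is due to Gromoll and Meyer \cite{GM}; see \cite{Ra,Lu} for Finsler metrics.
\end{itemize}
The involution $\iota$ pairs up the critical circles, since reflections act freely. Under \eqref{Fin}, (M4) therefore gives, for regular $a<b$,
\begin{equation}\label{rank}
\dim H_R^*(\Lambda^b,\Lambda^a)\le C(1+b-a).
\end{equation}

\subsection{The lifetime of homology classes}

\begin{prop}\label{Life}
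Let $n\ge2$, $X=\Lambda/R$ and $X^a=\Lambda^a/R$. There are a constant $C$ and numbers $\lambda_j$ with $|\lambda_{j+1}-\lambda_j|\le C$ such that, for all $j$ and $a$:
\begin{itemize}
\item[\rm(i)] a class in $H_j(X^a)$ that vanishes in $X$ vanishes in $X^{a+C}$;
\item[\rm(ii)] the map $H_j(X^a)\to H_j(X)$ is zero for $a<\lambda_j-C$ and onto for $a>\lambda_j+C$.
\end{itemize}
\end{prop}

\begin{proof}
We use loops in $W$, filtered by length. The letter $C$ denotes constants independent of degrees and levels. Let $\Omega$ consist of the loops based at $v_0$, and let $c_k$ be the infimum of the $a$ for which $x^k$ comes from $\Omega^a$. Then $c_{k+1}\le c_k+c_1$. Put $\lambda_j=c_{\lceil j/(n-1)\rceil}$. We first prove the statement for $\Omega$, where (ii) holds by definition.

\medskip\noindent{\it Degree zero.}
The domain $W$ is simply connected and relatively compact. Let $L$ exceed the distance in $W$ from $v_0$ to any point. An initial arc of length $L+1$ can be deformed, with fixed ends and through arcs of bounded length, to an arc of length at most $L$. Repeating this contracts every loop of $\Omega^a$ inside $\Omega^{a+C}$.

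\medskip\noindent{\it The cut.}
Points of $W$ with nearby projections to $S^n$ can be joined continuously by paths of bounded length. We insert these paths without mention. Let
$$
\mathcal T^b=\{(P,Q)\in\Omega\times\Omega:\ \ell(P)+\ell(Q)<b\}.
$$
Given a cycle in $\Omega^a$, multiply it by the interval $\tau\in[0,1]$. Intersect with the condition that $\pi v(\tau)$ is a fixed point near $\pi v_0$ and different from it. Cutting at $\tau$ gives a head $v_h$ and a tail $v_t$. This defines
$$
\delta\colon H_j(\Omega^a)\to H_{j-n+1}(\mathcal T^{a+C}),
$$
a version of the coproduct of \cite{GH}. Represent $x$ by a sweepout of $S^n$ of degree one, and its powers by concatenations. Each factor then contributes one cut, so in $H_*(\Omega\times\Omega)$
\begin{equation}\label{cop}
\delta x^{k+1}=\sum_{i=0}^kx^i\otimes x^{k-i}.
\end{equation}

Let $\xi\in H_j(\Omega^a)$ with $j\ge1$. Choose $k$ with $k(n-1)<j\le(k+1)(n-1)$, and lift $\gamma_k$ to $H^*(\Omega,\Omega^{c_k})$. The space $\mathcal T^b$ is covered by the open sets $\Omega^{c_k}\times\Omega$ and $\Omega\times\Omega^{b-c_k}$. By excision and evaluation of $\gamma_k$ on the first factor, we get
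$$
\rho\colon H_*(\mathcal T^b)\to H_*(\Omega,\Omega^{c_k})\otimes H_*(\Omega^{b-c_k})\to H_{*-k(n-1)}(\Omega^{b-c_k}).
$$
Let $\eta\in H_*(\Omega^{c_{k+1}+1})$ represent $x^{k+1}$. We claim that
\begin{equation}\label{square}
\xi=\eta\cdot\rho\delta\xi\quad\text{in }H_j(\Omega^{a+C}).
\end{equation}

\noindent{\it Proof of the claim.}
Take a rotation $f$ of $S^n$ close to the identity, with $f(\pi v_0)\ne\pi v_0$. Let $v$ run over $\xi$, let $\tilde v$ run over $\eta$, and let $(\tau,\tilde\tau)$ run over the unit square. Intersect with the condition $\pi\tilde v(\tilde\tau)=f(\pi v(\tau))$, which fails at the corners. Map the result to $\mathcal T^b$, where $b=a+c_{k+1}+C$, by
$$
P=v|_{[0,\tau]}\cdot\tilde v|_{[\tilde\tau,1]},\qquad
Q=\tilde v|_{[0,\tilde\tau]}\cdot v|_{[\tau,1]} .
$$
The four sides of the square give four cycles whose sum is a boundary:
$$
(\tilde v_t,\ \tilde v_h\cdot v),\qquad
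(v_h,\ \tilde v\cdot v_t),\qquad
(v\cdot\tilde v_t,\ \tilde v_h),\qquad
(v_h\cdot\tilde v,\ v_t).
$$
Apply $\rho$, noting that $b-c_k\le a+C$.

The first cycle gives the product of $\xi$ with a zero-dimensional class of level at most $c_1+C$. By \eqref{cop} this class has augmentation $1$, so at a bounded level it is the class of the constant loop. The first cycle thus gives $\xi$. The second gives $\eta\cdot\rho\delta\xi$.

In the third and fourth cycles, $P$ has an entire factor $v$ or $\tilde v$ on which $Q$ does not depend. Their images in the tensor product therefore have first factors of degree at least $j$ or at least $(k+1)(n-1)$. Both numbers exceed $\deg\gamma_k$, so $\rho$ annihilates these cycles. This proves \eqref{square}.

\medskip\noindent{\it Conclusion for $\Omega$.}
The class $\rho\delta\xi$ has degree $j-(k+1)(n-1)\le0$ and lies in $\Omega^{a-c_k+C}$. After a bounded increase of level, it is either zero or the class of the constant loop. The latter requires $a>c_k-C$. So in $\Omega^{a+C}$ either $\xi=0$ or $\xi=\eta$. As $\eta\ne0$ in $\Omega$, this proves (i). Taking $\xi=\eta$ gives $c_{k+1}\ge c_k-C$, and hence $|\lambda_{j+1}-\lambda_j|\le C$.

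\medskip\noindent{\it Passage to $X$.}
The map $v\mapsto\pm\pi v(0)$ sends $X$ to $\R P^n$. Cover $\R P^n$ by finitely many small convex balls. Over a non-empty intersection of balls, $X$ is homotopy equivalent to $\Omega$ by conjugation with paths of bounded length. The maps and homotopies change lengths by bounded amounts, so (i) and (ii) hold there. By induction on the number of balls, it remains to pass from open sets $X_1$, $X_2$ and $X_{12}=X_1\cap X_2$ to their union. We use the Mayer--Vietoris sequence.

Let $\xi$ be a class of degree $j$ at level $a$. Suppose that it vanishes in the union, or that $a$ is far below $\lambda_j$. Then $\partial\xi$ vanishes in $X_{12}$, hence vanishes at level $a+C$. At that level $\xi$ comes from some $\zeta\in H_j(X_1^{a+C})\oplus H_j(X_2^{a+C})$. If $a$ is far below $\lambda_j$, then $\zeta$ vanishes globally by (ii). Otherwise a bounded increase brings the level above $\lambda_j+C$, and we correct $\zeta$ by a class from $X_{12}$ so that it vanishes globally. In both cases $\zeta$, and with it $\xi$, vanishes after one more bounded increase. This gives (i) and the first half of (ii).

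Finally, let $\xi$ be a global class. Then $\partial\xi$ is represented at level $\lambda_j+C$. After a bounded increase, this representative vanishes in $X_1$ and $X_2$, so it equals $\partial\xi_1$ for a class $\xi_1$ of that level. The difference $\xi-\xi_1$ comes from $X_1$ and $X_2$, where (ii) applies.
\end{proof}

\section{Appendix B. Equivariant cohomology of the loop space}

\begin{prop}\label{Top}
Let $n\ge2$. For $m\ge1$ there are classes $y_m\in H_K^{i_m}(\Lambda)$, vanishing on the constant loops, and $z_m\in H_R^{i_m+n}(\Lambda)$ with the following properties.
\begin{itemize}
\item[\rm(i)] The classes listed in Section~\ref{S3} form a basis of $H$, and
$$w^{n+1}=w^ny_m=w^nz_m=0\quad\text{in }H.$$
The class $y_m$ restricts to $\gamma_{2m-1}$ on $\Omega$. The class $\bar z_m$ is the transfer of $\omega g$, for any $g\in H^*(\Lambda)$ that restricts to $\gamma_{2m}$.
\item[\rm(ii)] The restriction of $y_m$ to the fixed set of $\sigma$, an element of $H[s]$, lies in $Y[s]$. For odd $m$ it lies in $(wY)[s]$.
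\item[\rm(iii)] For even $m$, the class $z_m$ lifts to $H^*_K(\Lambda)$.
\end{itemize}
\end{prop}

\begin{proof}
The projection $\pi$ identifies $\Lambda$, up to $G$-homotopy equivalence, with the loop space $\LL$ of the round sphere $S^n$. The group $O=O(n+1)$ also acts on $\LL$ and commutes with $G$.

The round energy is an equivariant Morse--Bott function \cite{Zi,Hi}. Its $m$-th critical manifold $V_m$ consists of the loops
$$
e_1\cos2\pi m\tau+e_2\sin2\pi m\tau
$$
with $e_1,e_2$ orthonormal, and it has index $i_m$. The involution $\iota$ acts by $(e_1,e_2)\mapsto(-e_1,e_2)$. Let $\LL_m$ be the sublevel set just above $V_m$, with $\LL_0=V_0=S^n$ and $\LL_{-1}=\emptyset$.

For any closed subgroup $\Gamma\subset G\times O$, the module $H_\Gamma^*(\LL_m,\LL_{m-1})$ is free over $H^*_\Gamma(V_m)$ on the Thom class. Moreover,
\begin{equation}\label{van}
H^j_\Gamma(\LL,\LL_m)=0\quad\text{for }j<i_{m+1}=i_m+2n-2 .
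\end{equation}
So the Thom class extends uniquely to a class $y_m\in H^{i_m}_{G\times O}(\LL,\LL_{m-1})$. In $\Omega$ the $m$-fold great circles have the same index $i_m$, and the energy is perfect. Hence $y_m$ restricts to $\gamma_{2m-1}$.

\medskip
(i) Consider the spectral sequence of $\Omega\to\LL/R\to\R P^n$. Its $E_2$-term has the basis $w^j\gamma_k$ with $0\le j\le n$. The only possible differentials are $d_n\gamma_k=w^n\gamma_{k-1}$. They vanish for odd $k$, because $y_m$ exists.

The manifold $V_m/R$ is the projectivized tangent bundle of $S^n$, so it has one cohomology class in each degree from $0$ to $2n-1$. The Morse inequalities then force $d_n\gamma_k\ne0$ for all even $k\ge2$. Thus the surviving classes are $w^j$, the $w^j\gamma_{2m-1}$ with $j<n$, and the $w^j\gamma_{2m}$ with $j\ge1$. Let $z_m$ represent $w\gamma_{2m}$. This gives the basis and the relations.

The classes $\bar z_m$ and the transfer of $\omega g$ both lie in the last step of the filtration, and both represent $w^n\gamma_{2m}$. So they are equal. Pulling back to $S^n$ kills $w^n$, which shows also that $H^*(\LL)\to H^*(\Omega)$ is onto.

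\medskip
For (ii) and (iii) we need one observation. Let $\Gamma$ be $G$ or $S^1$, and let $U\in H^2(B\Gamma)$ be the mod 2 Euler class of the standard plane representation. Then
\begin{equation}\label{inj}
U\text{ acts injectively on }H^*_\Gamma(\LL_m,\LL_{m-1})\text{ for even }m.
\end{equation}
Indeed, $\sigma$ acts trivially on $V_m$. By the Leray--Hirsch theorem, $H^*_G(V_m)$ embeds in $H_K^*(V_m)=H_R^*(V_m)[s]$, where $U=s(s+w)$. Likewise, $H^*_{S^1}(V_m)$ embeds in $H^*(V_m)[s]$, where $U=s^2$.

\medskip
(ii) The group $R\times O$ acts transitively on $V_m$. The stabilizer is $R\times O(n-1)$ for $m\ge1$, and $R\times O(n)$ for $m=0$. By the Whitney formula, $H^*(B(R\times O))\to H^*_{R\times O}(V_m)$ is onto. By induction on the filtration, the $y_m$ generate $H^*_{R\times O}(\LL)$ over $H^*(BO)[w]$. So $Y$ is exactly the image of $H^*_{R\times O}(\LL)$ in $H$. The restriction of $y_m$ to the fixed set comes from $H^*_{R\times O}(\LL)[s]$, and therefore lies in $Y[s]$.

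Now let $m$ be odd. The kernel of $Y\to H^*(\LL)$ is $wY$. So it suffices to show that $Uy_m=0$ in $H^*_{S^1}(\LL)$, because then $y_m$ restricts to zero in the torsion-free module $H^*(\LL)[s]$.

Choose $g\in H^*(\LL)$ restricting to $\gamma_{2m-2}$. The class $\omega g$ has degree $i_m+1$, which exceeds the top degree of $H^*(\LL_{m-2})$. So it comes from $H^*(\LL,\LL_{m-2})$. Its image $\beta\in H^{i_m}_{S^1}(\LL,\LL_{m-2})$ under the Gysin map satisfies $U\beta=0$. By \eqref{inj}, $\beta$ vanishes on $(\LL_{m-1},\LL_{m-2})$. Hence $\beta$ is either $0$ or the image of $y_m$.

The Gysin map followed by restriction to $H^*(\LL)$ is the derivation defined by the circle action. This derivation sends $\omega$ to a class restricting to $\gamma_1$, while $\omega$ itself vanishes on $\Omega$. So $\beta$ restricts on $\Omega$ to $\gamma_1\gamma_{2m-2}=\gamma_{2m-1}\ne0$. Thus $\beta$ is the image of $y_m$, as required.

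\medskip
(iii) Let $m$ be even. The group $H^*_R(\LL_{m-1})$ vanishes above degree $i_m+1$, so $z_m$ comes from $H_R^*(\LL,\LL_{m-1})$. Consider the Gysin sequence of the circle bundle with fibre $G/R$. The image of this relative class in $H_G^{i_m+n-1}(\LL,\LL_{m-1})$ is killed by $U$. By \eqref{inj}, it comes from $H_G^{i_m+n-1}(\LL,\LL_m)$, which is zero by \eqref{van}. Hence $z_m$ lifts to $H^*_G(\LL)$, and so to $H^*_K(\LL)$.
\end{proof}

\end{document}
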